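\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MAX}{{\rm MAX}}
\newcommand{\Crit}{{\rm Crit}}

\title[$p$-Laplace Serrin problem and critical sets]{The $p$-Laplace Serrin problem on annuli and the critical set of the $p$-torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $\Delta_pu=-2$ with zero Dirichlet data in a planar ring-shaped domain, where $1<p<\infty$. We prove that, if $|\nabla u|$ is constant on one boundary component and $u$ has infinitely many maximum points, then the domain is a circular annulus. No finite number of maximum points is sufficient. This removes from a recent theorem of Agostiniani and Bernardini the restriction $p<2$, one of the two Neumann conditions, and the assumptions on the critical set and on the expansion of $u$ near it. The main step is a structure theorem: in any smooth bounded planar domain, the critical set of $u$ consists of finitely many points and closed curves. In place of analyticity, the proof uses the fact that $x+|\nabla u|^{p-2}\nabla u$ is a nonlinear analogue of the Schwarz reflection.
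\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------
\section{Introduction}

This paper is about symmetry in the torsion problem for the $p$-Laplacian. Given $p\in(1,\infty)$, we study pairs $(\Om,u)$, where $\Om$ is a bounded domain with smooth boundary and $u$ is the weak solution of
\begin{equation}\label{pb}
\begin{cases}
\Delta_pu=-2&\text{in }\Om,\\
u=0&\text{on }\pa\Om.
\end{cases}
\end{equation}
The domain is planar unless we say otherwise. We denote by $\Sigma_{\rm o}$ the outer component of $\pa\Om$ and call the other components inner. The domain is \emph{ring-shaped} if there is exactly one inner component $\Sigma_{\rm i}$. In that case $u$ is the velocity of a power-law fluid in steady flow along a hollow pipe, and $|\nabla u|^{p-1}$ measures the shear stress at the wall; see \cite[Section 2]{AB}. We write
\[
u_{\max}=\max_\Om u,\qquad \MAX(u)=\{u=u_{\max}\},\qquad \Crit(u)=\{\nabla u=0\}.
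\]

Serrin \cite{Serrin} proved for $p=2$ that $\Om$ is a ball if $|\nabla u|$ is constant on $\pa\Om$, and Garofalo and Lewis \cite{GL} extended this to all $p$. Ring-shaped and exterior domains were treated with moving planes by Reichel \cite{Rei1,Rei2} and Sirakov \cite{Sirakov}. Cao, Wei and Zhan \cite{CWZ} treated rings by continuous Steiner symmetrization. In these works the Dirichlet datum is larger on the inner boundary. Problem \eqref{pb} behaves differently, because its radial solutions are not monotone. For $p=2$, Agostiniani, Borghini and Mazzieri \cite{ABM} found non-symmetric rings with $|\nabla u|$ locally constant on the boundary. They also proved that symmetry does hold if $|\nabla u|$ is constant on one boundary component and $u$ has infinitely many maximum points. In dimension $n\ge3$ the same is true if $\mathcal H^{n-1}(\MAX(u))>0$, see \cite{ABBM}. Both proofs begin by using the analyticity of $u$ to find a closed analytic hypersurface in $\MAX(u)$.

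When $p\neq2$, analyticity may fail precisely at the critical points. Agostiniani and Bernardini \cite{AB} recently proved the symmetry of a planar ring under the following hypotheses:
\begin{itemize}
\item $1<p<2$, and $|\nabla u|$ is constant on each of $\Sigma_{\rm i}$ and $\Sigma_{\rm o}$;
\item $\MAX(u)$ is a smooth closed curve, and $\Crit(u)=\MAX(u)$;
\item $u$ has a differentiable two-term expansion in powers of the distance from this curve.
\end{itemize}
To dispense with the last two items, one has to understand the critical set. Nonconstant planar $p$-harmonic functions have isolated critical points, because their complex gradient is quasiregular \cite{BI,Manfredi}. Mercuri \cite{Mercuri} has proved isolatedness on the nodal set, for right-hand sides bounded by $C(|u|^{p-1}+|\nabla u|^{p-1})$. For positive right-hand sides there are results in convex domains \cite{BMS,GMSW}, while in general domains the critical set is known to be negligible \cite{DS}. Our first result describes it in every smooth planar domain, with no overdetermined condition.

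\begin{theorem}\label{thm:structure}
Let $1<p<\infty$ and let $(\Om,u)$ solve \eqref{pb}, with $\Om\subset\R^2$. Then $\Crit(u)$ is a disjoint union of finitely many points and finitely many Jordan curves. On each curve $u$ is constant. Near each curve the map
\begin{equation}\label{defT}
T(x)=x+|\nabla u(x)|^{p-2}\nabla u(x)
\end{equation}
satisfies $T\circ T={\rm id}$ and exchanges the two sides. The number of curves is at most the number of inner components of $\pa\Om$. In particular, $\Crit(u)$ is finite if $\Om$ is simply connected.
\end{theorem}

The symmetric solutions on annuli are the following. For $R,M>0$ let
\begin{equation}\label{model}
v(r)=M-\bigg|\int_R^r\Big|\frac{R^2}{\rho}-\rho\Big|^{\frac1{p-1}}d\rho\bigg|.
\end{equation}
Suppose that $v$ has two zeros $0<r_i<R<r_o$, which is always the case for small $M$. Then $v(|x|)$ solves \eqref{pb} in $\{r_i<|x|<r_o\}$. We call these pairs and their translates \emph{model solutions}. Our main result characterizes them.

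\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $\Om$ be a planar ring-shaped domain and let $u$ solve \eqref{pb}. Assume that $|\nabla u|$ is constant on at least one component of $\pa\Om$ and that $u$ has infinitely many maximum points. Then $(\Om,u)$ is a model solution.

If $|\nabla u|$ is constant on $\Sigma_{\rm o}$, it is enough that $u$ has infinitely many critical points.
\end{theorem}

Thus \cite[Theorem B]{ABM} holds verbatim for every $p$, and the main theorem of \cite{AB} is a special case. The hypothesis on the number of maximum points is optimal.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$. For every large $k$ there is a planar ring-shaped domain, not a circular annulus, such that $|\nabla u|$ is constant on $\Sigma_{\rm o}$ and $u$ has at least $k$ maximum points. The same holds with $\Sigma_{\rm i}$ in place of $\Sigma_{\rm o}$.
\end{theorem}

The proof of Theorem \ref{thm:main} also applies to domains with several holes, and part of it works in any dimension.

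\begin{theorem}\label{thm:ext}
Let $1<p<\infty$ and let $(\Om,u)$ solve \eqref{pb}.
\begin{itemize}
\item[i.] Let $\Om\subset\R^2$ have any topology. If $|\nabla u|$ is constant on each inner component of $\pa\Om$ and $\MAX(u)$ is infinite, then $(\Om,u)$ is a model solution.
\item[ii.] Let $\Om\subset\R^n$, $n\ge2$, be ring-shaped. If $|\nabla u|$ is locally constant on $\pa\Om$ and $\Om\setminus\MAX(u)$ is disconnected, then $\Om$ is a spherical shell and $u$ is radial.
\end{itemize}
\end{theorem}

\begin{obs}
For $n\ge3$ we do not obtain the full analogue of \cite{ABBM}, since part ii.\ uses both Neumann conditions and a separation hypothesis. Also, the examples of Theorem \ref{thm:sharp} are only required to satisfy one Neumann condition. We do not address the existence, for $p\ne2$, of non-symmetric rings satisfying both.
\end{obs}

Our main tool is the map \eqref{defT}, whose fixed points are the critical points of $u$. For $p=2$ it is antiholomorphic, and near a critical curve it is the Schwarz reflection. For every $p$ it is the conjugate of a quasiregular map; compare the Beltrami system for $|\nabla u|^{p-2}\nabla u$ in \cite{Mercuri}. The key observation is that a local inverse of $T$ again has the form \eqref{defT}, for a second solution $u^*$ of the same equation. This is reminiscent of Bonnet's theorem on parallel surfaces of constant mean curvature. The two solutions share their critical points. We compare them through a planar map $F$, built from $u-u^*$ and a conjugate function. Where $F$ is constant, $T$ is an involution. Elsewhere, every critical point of $u$ turns out to be a branch point of $T$ or of $F$.

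The difficulty is that the distortion of $F$ is unbounded near $\Crit(u)$. The natural bound for it is not integrable across a curve when $p\le3/2$, so the theorem of Iwaniec and \v Sver\'ak \cite{IS} does not cover all $p$. The same threshold obstructs the strong comparison principle, see \cite{Le}. We use instead a length--area argument that works for every $p$.

Section \ref{sec:prel} collects the results that we quote and two elementary lemmas. The maps $T$ and $F$ are studied in Section \ref{sec:refl}. Section \ref{sec:cont} contains the unique continuation argument, and Theorem \ref{thm:structure} is proved in Section \ref{sec:struct}. In Section \ref{sec:mp} we apply moving planes on one side of the critical set. Theorems \ref{thm:main} and \ref{thm:ext} are proved in Section \ref{sec:rig}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

%------------------------------------------------------------------
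\section{Preliminary results}\label{sec:prel}

\subsection{Regularity of the solution}
In this subsection $\Om\subset\R^n$, $n\ge2$. Set
\[
q=\frac p{p-1},\qquad Z=\Crit(u),\qquad V=|\nabla u|^{p-2}\nabla u,\qquad \Phi(\xi)=|\xi|^{q-2}\xi,
\]
so that $\dv V=-2$ and $\nabla u=\Phi(V)$. For $(\xi,\zeta)\neq(0,0)$ and $m=(|\xi|+|\zeta|)^{q-2}$ we have the standard inequalities
\begin{equation}\label{mono}
\langle\Phi(\xi)-\Phi(\zeta),\xi-\zeta\rangle\ge C^{-1}m|\xi-\zeta|^2,\qquad|\Phi(\xi)-\Phi(\zeta)|\le Cm|\xi-\zeta|.
\end{equation}
We use the weak comparison principle for $\Delta_p$ freely.

By \cite{Lieberman,Vazquez}, $u\in C^{1,\alpha}(\overline\Om)$, $u>0$ in $\Om$ and $\nabla u\neq0$ on $\pa\Om$. Hence $Z$ is a compact subset of $\Om$. By classical elliptic theory, $u$ is real analytic in $\Om\setminus Z$ and smooth up to $\pa\Om$. Damascelli and Sciunzi \cite[Theorem 1.1 and Corollary 2.2]{DS} proved that
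\begin{equation}\label{DS}
V\in W^{1,2}_{\rm loc}(\Om),\qquad |Z|=0,\qquad\int_\Om|V|^{-s}\,dx<\infty\quad\text{for every }s\in(0,1).
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $N\subset\Om$ be a nonempty open set with $\pa N\cap\Om\subset Z$. Then $\dv(\chi_NV)=-2\chi_N$ in $\Om$. Moreover, $\pa N\cap\pa\Om$ is a nonempty union of components of $\pa\Om$, and $N$ contains a one-sided collar of each of them.
\end{lemma}

\begin{proof}
The field $V$ is continuous, belongs to $W^{1,2}_{\rm loc}$ and vanishes on $\pa N\cap\Om$. Hence $\chi_NV\in W^{1,2}_{\rm loc}(\Om)$, with derivative $\chi_NDV$. If $\overline N\subset\Om$, integration of the divergence gives $|N|=0$, which is absurd. Finally, a thin collar of a boundary component is connected and misses $Z$. It is therefore contained in $N$ or disjoint from it.
\end{proof}

\subsection{Planar maps}
We identify $\R^2$ with $\mathbb C$, and write $\xi\times\zeta=\xi_1\zeta_2-\xi_2\zeta_1$ and $J_G=\det DG$. A continuous $W^{1,2}_{\rm loc}$ map $G$ is \emph{quasiregular} if $|DG|^2\le CJ_G$ a.e., and \emph{quasiconformal} if it is also injective. A \emph{branch point} of a map is a point near which it is not injective. We need the following classical facts; for the first two see \cite[Chapters 3 and 5]{AIM}.

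\begin{itemize}
\item[(P1)] A nonconstant locally quasiregular map on a domain is open, has discrete fibres, and has $J_G>0$ a.e. Its branch set is closed and discrete, and elsewhere it is an orientation-preserving local homeomorphism.
\item[(P2)] A quasiconformal map and its inverse are locally H\"older continuous. They are also locally quasisymmetric: near any point, $|x-y|\le|x'-y|$ implies $|G(x)-G(y)|\le C|G(x')-G(y)|$. A homeomorphism which is quasiconformal off a line is quasiconformal.
\item[(P3)] Let $G$ be continuous and $W^{1,2}$ near the closure of a bounded open set $U$, and let $y\notin G(\pa U)$. Then $\int_Ug(G)J_G=\deg(G,U,y)\int g$ for every continuous $g$ supported close enough to $y$.
\item[(P4)] (Sto\"ilow, see \cite{LP}.) A continuous open planar map with totally disconnected fibres has a closed discrete branch set.
\item[(P5)] A compact totally disconnected set does not disconnect any planar domain. Each of its points has arbitrarily small neighbourhoods whose boundaries miss the set. See \cite[Chapters II and IV]{HW}.
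\end{itemize}

\begin{lemma}\label{lem:branch}
Let $G$ be a nonconstant real analytic planar map near $z_0$. Suppose that $DG(z)\in\mathcal L(z)$, where $\mathcal L(z)$ is a two-dimensional space of $2\times2$ matrices which depends continuously on $z$ and whose nonzero elements are invertible. If $DG(z_0)=0$, then $z_0$ is isolated in its fibre, and the local degree of $G$ at $z_0$ has modulus at least $2$.
\end{lemma}

\begin{proof}
Let $P$ be the first nonzero homogeneous term of $G(z_0+\cdot)-G(z_0)$, of degree $k\ge2$. Then $DP(z)=\lim_{r\to0}r^{1-k}DG(z_0+rz)\in\mathcal L(z_0)$. Fix a nonzero $M_0\in\mathcal L(z_0)$. The space $M_0^{-1}\mathcal L(z_0)$ is spanned by the identity and a matrix without real eigenvalues, so it is conjugate to the space of complex multiplications. Hence $P(z)=M_1\big((M_2z)^k\big)$ with $M_1,M_2$ invertible, and the conclusion follows.
\end{proof}

%------------------------------------------------------------------
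\section{The reflection map}\label{sec:refl}

Until the end of Section \ref{sec:struct} we take $n=2$. The map $T={\rm id}+V$ is divergence free, and its fixed point set is $Z$.

\begin{lemma}\label{lem:T}
The map $\overline T$ is quasiregular. If $T$ is injective near a point $x\in\Om\setminus Z$, then $DT(x)$ is invertible.
\end{lemma}

\begin{proof}
In $\Om\setminus Z$ we have $DV=A\,D^2u$, where
\[
A=|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big)
\]
is symmetric and positive definite. The matrix $A^{-1/2}DT\,A^{1/2}=I+A^{1/2}D^2u\,A^{1/2}$ is symmetric and has trace $\dv T=0$. It is therefore a multiple of a reflection, and
\begin{equation}\label{qrT}
\|DT\|^2\le-\max\Big\{p-1,\frac1{p-1}\Big\}\,J_T .
\end{equation}
Together with \eqref{DS}, this proves the first claim. The second follows from Lemma \ref{lem:branch}, with $\mathcal L=\{A^{1/2}SA^{-1/2}: S\text{ symmetric and traceless}\}$.
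\end{proof}

If $T$ is constant, then $Z$ is a single point and Theorem \ref{thm:structure} holds. So we assume that $T$ is not constant.

For $h\in\R^2$ and $x\in\Om$ put $y=T(x)+h$. Let $O_h$ be the open set of those $x$ for which the segment $[x,y]$ lies in $\Om$. On $O_h$ we define $F_h=(\psi_h,f_h)$ by
\begin{equation}\label{defF}
\begin{aligned}
\psi_h(x)&=\int_0^1V\big(x+t(y-x)\big)\times(y-x)\,dt-h\times\big(x+T(x)\big),\\
f_h(x)&=u(x)+u(y)+\frac1q|V(x)|^q .
\end{aligned}
\end{equation}
We drop the index when $h=0$; other values of $h$ will be needed only in Section \ref{sec:struct}. Note that $Z\subset O$ and that $F=(0,2u)$ on $Z$.

\begin{prop}\label{prop:F}
The map $F_h$ is continuous and belongs to $W^{1,2}_{\rm loc}(O_h)$. Set
\[
X=V(x)+V(y),\qquad Y=\Phi(V(x))+\Phi(V(y)),\qquad m=\big(|V(x)|+|V(y)|\big)^{q-2}.
\]
Then, almost everywhere in $O_h$,
\begin{gather}
d\psi_h=X\times dT,\qquad df_h=\langle Y,dT\rangle,\label{dF}\\
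m|\nabla\psi_h|^2+m^{-1}|\nabla f_h|^2\le CJ_{F_h}.\label{dist}
\end{gather}
In particular $J_{F_h}\ge0$, and $F_h$ is locally quasiregular in $O_h\setminus Z$. Moreover, $F$ is constant on a connected open subset of $O$ if and only if $T\circ T={\rm id}$ there.
\end{prop}

\begin{proof}
The function $f_h$ is a $C^1$ function of $(x,T(x))$, and
\[
df_h=\langle\Phi(V(x)),dx+dV\rangle+\langle\Phi(V(y)),dT\rangle=\langle Y,dT\rangle .
\]
Since $\dv T=0$, on a convex neighbourhood of a segment $[x,y]$ there is a $C^1$ function $\sigma$ with $d\sigma=T\times dx$. Integration along the segment gives
\[
\psi_h=\sigma(y)-\sigma(x)-x\times y-h\times(x+T(x)).
\]
So $\psi_h$ is also locally a $C^1$ function of $(x,T(x))$. As $dy=dT$,
\[
d\psi_h=\big(T(y)-x-h\big)\times dT+\big(y-T(x)-h\big)\times dx=X\times dT .
\]
It follows that $J_{F_h}=-\langle X,Y\rangle J_T$. Now \eqref{dist} is a consequence of \eqref{qrT} and of \eqref{mono} with $\xi=V(x)$ and $\zeta=-V(y)$. Off $Z$ the weight $m$ is continuous and positive, which gives the local quasiregularity. For the last claim, note that $X=T\circ T-{\rm id}$ when $h=0$, that $Y$ vanishes when $X$ does, and that $J_T\ne0$ a.e.
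\end{proof}

The next lemma bounds the multiplicity of $F$. It uses the compactness of $Z$.

\begin{lemma}\label{lem:val}
For every $y_0\in\R^2$ there are a neighbourhood $U\subset O$ of $Z$ and constants $\delta,C_0>0$ such that
\[
\int_Ug(F)J_F\,dx\le C_0\int_{\R^2}g
\]
for every Borel function $g\ge0$ vanishing outside $B_\delta(y_0)$.
\end{lemma}

\begin{proof}
Let $O^*$ be the union of the components of $O\setminus Z$ on which $F$ is not constant. Take $\eta\in C_c^\infty(O)$ with $\eta\ge0$ and $\eta=1$ near $Z$. The set $O^*\cap\operatorname{supp}\nabla\eta$ is compact, so by (P1) it contains finitely many points of $F^{-1}(y_0)$. We modify $\eta$ in small discs so that it is constant near each of these points. Then $|F-y_0|\ge2\delta$ on $O^*\cap\operatorname{supp}\nabla\eta$ for some $\delta>0$, while $DF=0$ on the rest of $\operatorname{supp}\nabla\eta$.

It suffices to consider $0\le g\in C_c^\infty(B_\delta(y_0))$. Let $w$ be the logarithmic potential of $g$, so that $\Delta w=g$, and let $\omega=w_{y_1}dy_2-w_{y_2}dy_1$. Then $d\omega=g\,dy_1\wedge dy_2$, and $|\omega|\le(2\pi\delta)^{-1}\int g$ outside $B_{2\delta}(y_0)$. Stokes' formula extends to continuous $W^{1,2}$ maps by mollification, and gives
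\[
\int\eta\,g(F)J_F\,dx=-\int d\eta\wedge F^*\omega\le\frac1{2\pi\delta}\int|\nabla\eta||DF|\,dx\int_{\R^2}g .
\]
Since $J_F\ge0$, we may take for $U$ the interior of $\{\eta=1\}$.
\end{proof}

%------------------------------------------------------------------
\section{Continua of critical points}\label{sec:cont}

By a continuum we mean a compact connected set with more than one point. The first lemma adapts known facts on fixed sets of orientation-reversing homeomorphisms \cite{Epstein} and on quasiconformal reflections \cite{Ahlfors}. We include a proof.

\begin{lemma}\label{lem:arc}
Every continuum in $Z$ contains an arc $K$, with an interior point $x_0$, such that the following hold.
\begin{itemize}
\item[i.] There is a quasiconformal map $\f$ of the unit disc onto a neighbourhood of $x_0$, with $\f(0)=x_0$ and $\f^{-1}(K)=(-1,1)$. In the upper half-disc, $\f$ is conformal and $T(\f(z))=\f(\bar z)$.
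\item[ii.] Near $x_0$, the function $d=\operatorname{dist}(\cdot,K)$ satisfies
\begin{equation}\label{Vd}
d\le|V|,\qquad|V|+|V\circ T|\le Cd .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Choose a point of the continuum which is not a branch point of $T$, and a disc $B$ around it on which $T$ is injective and quasisymmetric. Let $K\subset B$ be a subcontinuum.

The set $\{(x,y)\in B\times B:x\neq y\}$ is connected, and its fundamental group is generated by a loop in which $x$ turns once around $y$. Since $T$ reverses orientation, the function $(T(x)-T(y))/(\bar x-\bar y)$ has winding number zero along this loop. So it has a continuous logarithm $L(x,y)$. The difference $L(x,y)-L(y,x)$ takes values in $2\pi i\mathbb Z$, hence it is constant. Being antisymmetric, it is zero. Therefore the continuous function
\[
\kappa(x,y)=e^{L(x,y)/2}\,\frac{\bar x-\bar y}{|x-y|}
\]
satisfies
\[
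\kappa(y,x)=-\kappa(x,y),\qquad\kappa(x,y)^2=\frac{T(x)-T(y)}{x-y}.
\]
In particular $\kappa=\pm1$ on pairs of points of $K$. If $K\setminus\{x\}$ is connected, then $\kappa(x,\cdot)$ is constant on it. By antisymmetry this happens for at most two points $x\in K$. A continuum with at most two non-cut points is an arc \cite[Theorems 6.6 and 6.17]{Nadler}.

Let $x_0$ be an interior point of this arc. By the Schoenflies theorem, $x_0$ has arbitrarily small Jordan neighbourhoods $\Delta$ which $K$ cuts into two Jordan domains $\Delta^\pm$. If $\Delta$ is small, $T(\Delta^+)$ lies on one side of $K$, since it is connected and misses $K$. It cannot lie on the side of $\Delta^+$. Otherwise the map equal to $T$ on $\Delta^+$ and to the identity on $\Delta\setminus\Delta^+$ would be an embedding of $\Delta$ which reverses orientation on $\Delta^+$ and preserves it on $\Delta^-$. The same applies to $\Delta^-$, so $T$ exchanges the two sides.

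Let $\f$ map the upper half-disc conformally onto $\Delta^+$, sending $[-1,1]$ onto $K\cap\overline\Delta$ and $0$ to $x_0$. Extend it by $\f(\bar z)=T(\f(z))$. The extension is a homeomorphism, and it is quasiconformal by (P2). This proves i.

Let $x\notin K$ be close to $x_0$. The segment $[x,T(x)]$ meets $K$, so $|V(x)|\ge d(x)$. Let $a\in K$ be a nearest point to $x$, and choose $b\in K$ with $|b-a|=d(x)$. Both points are fixed by $T$, so quasisymmetry gives $|T(x)-a|\le C|b-a|$. Hence $|V(x)|\le Cd(x)$ and $d(T(x))\le Cd(x)$. Applying the former inequality at $T(x)$ completes the proof.
\end{proof}

\begin{prop}\label{prop:uc}
Every continuum in $Z$ contains a point near which $F$ is constant.
\end{prop}

\begin{proof}
Let $K,x_0,\f,d$ be as in Lemma \ref{lem:arc}. Let $K'$ be a small subarc of $K$ with $x_0$ as an interior point.

\smallskip
\textbf{Step 1: $u$ is constant on $K'$.}
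Fix $s\in(0,1)$ with $s>2-q$. For small $r$, take a maximal $r$-separated subset of $K'$, with $n_r$ points. The discs of radius $r/2$ around these points are disjoint, and those of radius $r$ cover $K'$. On the latter $|V|\le Cr$, so $n_rr^{2-s}\le C$ by \eqref{DS}. Since $|\nabla u|=|V|^{q-1}$, the oscillation of $u$ on each disc is at most $Cr^q$. The interval $u(K')$ thus has length at most $Cr^{q+s-2}$, which tends to zero with $r$.

Let $c$ be the value of $u$ on $K'$. Integrating $\nabla u$ along the segment to a nearest point of $K$, we get $|u-c|\le Cd^q$ near $x_0$. By \eqref{defF} and \eqref{Vd},
\begin{equation}\label{decay}
|\psi|\le Cd^2,\qquad|f-2c|\le Cd^q\qquad\text{near }x_0 .
\end{equation}

\smallskip
\textbf{Step 2: conformal coordinates.}
Apply Lemma \ref{lem:val} with $y_0=(0,2c)$. Let $Q=(-r,r)\times(0,r)$, with coordinates $(s,t)$. We take $r$ so small that $\f(Q)\subset U$, that $F(\f(Q))\subset B_\delta(y_0)$, and that \eqref{Vd}, \eqref{decay} and $d\le1$ hold on $\f(Q)$. Put $\gamma=|q-2|$, $\varrho=d\circ\f$ and
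\[
G=(G_1,G_2)=\begin{cases}(f-2c,\ \psi)\circ\f&\text{if }q\ge2,\\(\psi,\ f-2c)\circ\f&\text{if }q<2.\end{cases}
\]
The map $G$ is $C^1$ in $Q$, because $\f(Q)$ misses $Z$. By \eqref{Vd}, the weight $m$ is comparable to $d^{q-2}$. In both cases, therefore, \eqref{dist} and \eqref{decay} give
\begin{equation}\label{G}
\varrho^{-\gamma}|\nabla G_1|^2+\varrho^{\gamma}|\nabla G_2|^2\le C|J_G|,\qquad\varrho^{-\gamma}|G_1|+|G_2|\le C\varrho^{\min\{2,q\}} .
\end{equation}
For small $r$, a nearest point of $K$ to $\f(s,t)$ has the form $\f(s',0)$ with $s'$ small. Since $|(s,t)-(s',0)|\ge t$, property (P2) shows that $\varrho(s,t)$ is comparable to $|\f(s,t)-\f(s,0)|$. It also gives, for some $\beta>0$,
\begin{equation}\label{rho}
\varrho(s,t')\le C\varrho(s,t)\quad\text{if }0<t'\le t,\qquad\quad t\le C\varrho(s,t)^\beta .
\end{equation}

\smallskip
\textbf{Step 3: $G$ vanishes in $Q$.}
Suppose not. Then there are $t_0,c_0>0$ and an interval $I$ such that $|G(s,t_0)|\ge c_0$ for $s\in I$. For $(s,t)\in I\times(0,t_0]$ define the integer $k(s,t)\ge0$ by
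\[
2^{-k(s,t)-1}<\min_{t\le\tau\le t_0}\varrho(s,\tau)\le2^{-k(s,t)},
\]
and let $E_k=\{k(s,t)=k\}$. As $t$ decreases, $k(s,t)$ can only increase. By \eqref{rho}, $\varrho$ is comparable to $2^{-k}$ on $E_k$, and
\begin{equation}\label{area}
|E_k|\le C2^{-\beta k}.
\end{equation}
Consider the stretched maps $G^k=(2^{k\gamma}G_1,G_2)$. By \eqref{G}, with constants independent of $k$,
\begin{equation}\label{Gk}
|DG^k|^2\le C|J_{G^k}|,\qquad|G^k|\le C\varrho^{\min\{2,q\}}\qquad\text{on }E_k .
\end{equation}
Lemma \ref{lem:val} and a linear change of variables in the target give $\int_Qg(G^k)|J_{G^k}|\le C_0\int g$ for every $k$ and every Borel function $g\ge0$.

Given $L>0$, let $\ell_k$ be the truncation of $\log(|G^k|/c_0)$ to the interval $[-L,0]$. Then
\begin{equation}\label{energy}
\int_{E_k}|\nabla\ell_k|^2\le C\int_{c_0e^{-L}<|y|<c_0}\frac{dy}{|y|^2}\le CL .
\end{equation}
Fix $s\in I$ and follow the function $t\mapsto\ell_{k(s,t)}(s,t)$ as $t$ decreases from $t_0$. It starts at $0$, because $|G^k|\ge|G|$. It equals $-L$ for small $t$, by \eqref{Gk}. On the way it has finitely many jumps, and \emph{none of them is downward}, because $\ell_k\le\ell_{k+1}$. Hence
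\[
L\le\sum_k\int_{\{t\,:\,(s,t)\in E_k\}}|\pa_t\ell_k(s,t)|\,dt .
\]
We integrate over $I$ and use \eqref{area} and \eqref{energy}:
\[
|I|\,L\le\sum_k|E_k|^{1/2}(CL)^{1/2}\le C\sqrt L .
\]
This is false for large $L$.

So $F$ is constant on $\f(Q)$, and $T\circ T={\rm id}$ there by Proposition \ref{prop:F}. The same identity then holds on $T(\f(Q))$, and it holds on $K$. These three sets cover a neighbourhood of $x_0$, so $F$ is constant near $x_0$.
\end{proof}

%------------------------------------------------------------------
\section{Structure of the critical set}\label{sec:struct}

\begin{lemma}\label{lem:anti}
Suppose that $Z$ is totally disconnected near $x_0\in Z$. Then every neighbourhood of $x_0$ contains points $x_1,x_2$ with $V(x_2)=-V(x_1)\ne0$.
\end{lemma}

\begin{proof}
Let $B\Subset\Om$ be a small disc around $x_0$. By (P5), $x_0$ has a neighbourhood $U\Subset B$ with $\pa U\cap Z=\varnothing$. Take a regular value $s\in(0,\min_{\pa U}|V|)$ of $|V|$ on $\Om\setminus Z$. The component of $\{|V|<s\}$ containing $x_0$ lies in $U$. Its outer boundary is a Jordan curve $\Gamma\subset B$ which surrounds $x_0$, and $V(\Gamma)$ is a compact connected subset of the circle of radius $s$.

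If $V(\Gamma)$ contains no pair of opposite points, it lies in an open half-circle. Then $\pa_eu\ge2c>0$ on $\Gamma$ for some unit vector $e$, and so $u(\cdot+\tau e)\ge u+c\tau$ on $\Gamma$ for small $\tau>0$. By comparison the same inequality holds inside $\Gamma$. Thus $\pa_eu(x_0)\ge c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Only finitely many components of $O$ meet $Z$. Let $O'$ be one of them. The set $Z'=Z\cap O'$ is compact.

\smallskip
\textbf{Case 1: $F$ equals a constant $y_0$ on a nonempty open subset of $O'$.}
Let $W$ be the interior of $O'\cap\{F=y_0\}$. By (P1), the set $E=\pa W\cap O'$ is contained in $Z'$, and so it is compact. If $W$ is not dense in $O'$, then $E$ disconnects $O'$, and by (P5) it contains a continuum. By Proposition \ref{prop:uc}, $F$ is then constant near a point of $\pa W$, which contradicts the definition of $W$. Hence $F\equiv y_0$ and $T\circ T={\rm id}$ in $O'$. Since $f=2u$ on $Z$, the function $u$ is constant on $Z'$.

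For $x\in O'$ the segment $[T(x),T(T(x))]=[T(x),x]$ lies in $\Om$. So $T(O')$ is a connected subset of $O$ containing $Z'$, and $T$ is an orientation-reversing involution of $O'$. By Ker\'ekj\'art\'o's theorem (see \cite{CK}), near each fixed point such a map is topologically conjugate to a reflection in a line. Therefore $Z'$ is a compact one-dimensional manifold without boundary, that is, a finite union of disjoint Jordan curves, and $T$ exchanges their sides.

\smallskip
\textbf{Case 2: $F$ is not constant on any nonempty open subset of $O'$.}
We show that $Z'$ is finite. By Proposition \ref{prop:uc} it is totally disconnected. By (P1), $J_F>0$ a.e.\ in $O'$, and each point of $O'\setminus Z$ is isolated in its fibre. So the fibres of $F$ in $O'$ are totally disconnected.

As in \cite{TY}, it follows that $F$ is open. Indeed, by (P5) any $x\in O'$ has arbitrarily small neighbourhoods $U$ with $F(x)\notin F(\pa U)$. By (P3) we have $\deg(F,U,F(x))>0$, so $F(U)$ is a neighbourhood of $F(x)$. By (P1) and (P4), the branch sets of $T$ and $F$ are closed and discrete in $O'$. It is thus enough to prove that their union contains $Z'$.

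Suppose instead that $T$ and $F$ are both injective on a closed disc $\overline B\subset O'$ centred at $x_0\in Z'$. Then $\deg(F,B,F(x_0))=1$. Choose $x_1,x_2$ as in Lemma \ref{lem:anti} and put $h=x_2-T(x_1)$. As $x_1,x_2\to x_0$ we have $h\to0$, and so $F_h\to F$ uniformly on $\overline B$. We may therefore fix $x_1,x_2\in B$ so that $F_h$ is defined and nonconstant on $\overline B$, and
\begin{equation}\label{deg1}
\deg\big(F_h,B,F_h(x_1)\big)=1 .
\end{equation}
The set $B\setminus Z$ is connected by (P5), and it is dense in $B$. By (P1), $F_h$ is not constant near $x_1$.

By Lemma \ref{lem:T}, $T$ is an analytic diffeomorphism near $x_1$. Since $x_1,x_2\notin Z$, formula \eqref{dF} shows that $F_h\circ T^{-1}$ is analytic near $T(x_1)$, and that its differential has rows $(-X_2,X_1)$ and $Y$. Near $x_1$, both $V(x)$ and $-V(y)$ are close to $V(x_1)\neq0$. Hence $Y=SX$, where
\[
S=\int_0^1D\Phi\big(-V(y)+tX\big)\,dt
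\]
is continuous, symmetric and positive definite. A matrix with rows $(-\xi_2,\xi_1)$ and $S\xi$ is invertible whenever $\xi\neq0$. Moreover $X=V(x_1)+V(x_2)=0$ at $x_1$. Lemma \ref{lem:branch} therefore gives
\[
\big|\deg\big(F_h,B',F_h(x_1)\big)\big|\ge2
\]
for a small disc $B'\subset B$ around $x_1$. But $J_{F_h}\ge0$, so by (P3) and \eqref{deg1} this degree lies between $0$ and $1$. This contradiction shows that $Z'$ is finite.

\smallskip
It remains to count the curves. If there are $k$ of them, they divide the plane into $k+1$ regions, all of which meet $\Om$. By Lemma \ref{lem:trunc}, each region contains a component of $\pa\Om$.
\end{proof}

%------------------------------------------------------------------
\section{Symmetry of the outer and inner subdomains}\label{sec:mp}

In this section $\Om\subset\R^n$, $n\ge2$. Let $N\subset\Om$ be a nonempty open set and let $c>0$. Assume that
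\[
u=c\ \text{ and }\ \nabla u=0\ \text{ on }\pa N\cap\Om,\qquad|\nabla u|\text{ is locally constant on }\pa N\cap\pa\Om .
\]
No regularity of $\pa N\cap\Om$ is required. We consider two situations, and in each we use Lemma \ref{lem:trunc}.

\smallskip
\textbf{Case 1: outer subdomain.} Here $\pa N\cap\pa\Om=\Sigma_{\rm o}$. Let $D$ be the bounded region enclosed by $\Sigma_{\rm o}$. Set $U=u$ in $N$, $U=c$ in $D\setminus N$ and $U=0$ outside $D$. Then $U\in C^1(D)$, $\nabla U=0$ on $D\setminus N$, and $\Delta_pU=-2\chi_N$ in $D$.

\smallskip
\textbf{Case 2: inner subdomain.} Here $\pa N\cap\Sigma_{\rm o}=\varnothing$ and $c=u_{\max}$. Let $D$ be the union of the holes of $\Om$ bounded by $\pa N\cap\pa\Om$. Set $U=c-u$ in $N$, $U=c$ in $\overline D$ and $U=0$ elsewhere. Then $0\le U\le c$, and in $\R^n\setminus\overline D$ the function $U$ is $C^1$ and satisfies $\Delta_pU=2\chi_N$.

\smallskip
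In both cases $U$ is Lipschitz and has compact support. We apply the method of moving planes \cite{Serrin}, in the geometry used in \cite{Rei1,Rei2,Sirakov}. The argument is arranged so that the strong maximum principle is needed only near $\pa D$, where the equation is not degenerate.

\begin{prop}\label{prop:mp}
In both cases, for every unit vector $e$ there are a component $\Sigma$ of $\pa D$ and a hyperplane orthogonal to $e$ about which $\Sigma$, and $U$ near $\Sigma$, are symmetric. If $\pa D$ is connected, then $D$ is a ball and $U$ is radial.
\end{prop}

\begin{proof}
Let $H_\lambda=\{\langle x,e\rangle>\lambda\}$. We denote reflection in $\pa H_\lambda$ by a superscript $\lambda$, and put $U_\lambda(x)=U(x^\lambda)$. Let $\lambda_0$ be the smallest number such that $(D\cap H_\lambda)^\lambda\subset D$ for all $\lambda\ge\lambda_0$.

\smallskip
\textbf{Step 1: $U\le U_\lambda$ in $H_\lambda$ for $\lambda\ge\lambda_0$.}
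In Case 2, fix $\e>0$ and let $S=H_\lambda\cap\{U>U_\lambda+\e\}$. For $x\in\overline S$ we have $U(x^\lambda)<c$, so $x^\lambda\notin\overline D$ and hence $x\notin\overline D$. Since $U(x)>0$, it follows that $x\in N$. Thus $\Delta_pU=2\ge\Delta_pU_\lambda$ near $\overline S$, and $S$ is empty by comparison.

In Case 1, where $u$ may exceed $c$, consider
\[
\ell(\lambda)=\max_{\overline{H_\lambda}}\,(U-U_\lambda)\ge0 .
\]
This function is Lipschitz and vanishes for large $\lambda$. Suppose that $\ell(\lambda)>0$ for some $\lambda>\lambda_0$. The maximum points form a compact subset of $D\cap H_\lambda$, and their reflections lie in $D$. If all these reflections lay in $N$, then for small $\e$ we would have $\Delta_pU\ge-2=\Delta_pU_\lambda$ near the closure of the nonempty set $H_\lambda\cap\{U-U_\lambda>\ell(\lambda)-\e\}$. This contradicts the comparison principle. So some maximum point $x$ has $x^\lambda\in D\setminus N$, where $\nabla U$ vanishes. Therefore
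\[
\ell(\mu)\ge U(x)-U(x^\mu)=\ell(\lambda)+o(|\mu-\lambda|)\qquad\text{as }\mu\to\lambda,
\]
and $\ell'(\lambda)=0$ if the derivative exists. The same is true at the zeros of $\ell$. Hence $\ell\equiv0$ on $[\lambda_0,\infty)$.

\smallskip
\textbf{Step 2: the critical position.}
Write $\lambda=\lambda_0$. Let $P$ be the set of points of $\pa D\cap\pa D^\lambda$ at which $D$ and $D^\lambda$ have the same outer normal. It is closed and symmetric. It is nonempty, because at the critical position there is either internal tangency or orthogonality to $\pa H_\lambda$.

Let $x\in P\cap\overline{H_\lambda}$. The segment $[x,x^\lambda]$ lies in $\overline D$, so $x$ and $x^\lambda$ belong to the same component of $\pa D$, and $|\nabla u(x)|=|\nabla u(x^\lambda)|$. Let $W=H_\lambda\cap D$ in Case 1, and $W=H_\lambda\setminus\overline{D^\lambda}$ in Case 2. In $\overline W$, near $x$, the functions $U$ and $U_\lambda$ are smooth solutions of the same equation, with nonzero gradients. So $w=U_\lambda-U\ge0$ solves a linear uniformly elliptic equation there, and $w(x)=0$, $\nabla w(x)=0$.

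If $x\in H_\lambda$, Hopf's lemma gives $w\equiv0$ in $W$ near $x$. If $x\in\pa H_\lambda$, the boundary conditions also force $D^2w(x)=0$, and Serrin's corner lemma gives the same conclusion. This is the local argument in the proof of \cite[Theorem 2]{Serrin}.

It follows that $\pa W\cap H_\lambda\subset\pa D\cap\pa D^\lambda$ near $x$. Both $\pa D$ and $\pa D^\lambda$ are graphs over their common tangent plane at $x$. Using the reflection, we conclude that they coincide, and that $U=U_\lambda$, in full neighbourhoods of $x$ and $x^\lambda$. Hence $P$ is open in $\pa D$. The component $\Sigma$ through $x$ is then contained in $P$. Since it contains $x^\lambda$, it is symmetric, and $U=U_\lambda$ near it.

If $\pa D$ is connected, then $D$ is symmetric about the critical hyperplane in every direction. All these hyperplanes pass through its centroid, so $D$ is a ball. Step 1 for $e$ and $-e$ shows that $U$ is symmetric about each of them.
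\end{proof}

%------------------------------------------------------------------
\section{The rigidity results}\label{sec:rig}

The involution $T$ carries symmetry across a critical curve. This is why one Neumann condition suffices in the plane.

\begin{lemma}\label{lem:cont}
Let $n=2$ and let $Z$ be infinite. If $u$ is radial in some open circular annulus contained in $\Om$, then $(\Om,u)$ is a model solution.
\end{lemma}

\begin{proof}
Place the origin at the centre of the annulus. There $V$ is a radial field with divergence $-2$, so $T$ coincides with $\iota(x)=\kappa x/|x|^2$ for some $\kappa\in\R$. We claim that $T=\iota$ in $\Om$.

Suppose that $T=\iota$ on a nonempty open subset of a component $N$ of $\Om\setminus Z$. By analyticity, $T=\iota$ in $N\setminus\{0\}$. By Theorem \ref{thm:structure}, at least one critical curve $\Gamma$ borders $N$. Any such curve is fixed by $\iota$. Hence $\kappa=R^2>0$, the curve is the circle $\{|x|=R\}$, and $\iota$ is the inversion in it. On the other side of $\Gamma$, and close to it, we then have $T=T^{-1}=\iota^{-1}=\iota$. Since $\Om$ is connected, the claim follows. Moreover $0\notin\overline\Om$, because $T$ is bounded.

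Thus $V=(R^2/|x|^2-1)x$, and $u=v(|x|)$ with $v$ as in \eqref{model}. The function $v$ has at most two zeros, and $\pa\Om$ lies on the corresponding circles. As $\Om$ is bounded and $0\notin\overline\Om$, it is the annulus between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
i. By Theorem \ref{thm:structure}, $\MAX(u)$ contains a Jordan curve $\Gamma$. The part $N$ of $\Om$ inside $\Gamma$ is an inner subdomain. Since $\pa D$ has finitely many components, one of them, say $\Sigma$, is given by Proposition \ref{prop:mp} for infinitely many directions. The corresponding lines pass through the centroid of $\Sigma$, and the reflections in them generate a dense subgroup of $O(2)$. So $\Sigma$ is a circle. Fix an annular collar of $\Sigma$ in $\Om\setminus Z$. By analyticity, $u$ is invariant under all these reflections in the whole collar, hence it is radial there. We conclude by Lemma \ref{lem:cont}.

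ii. By Lemma \ref{lem:trunc}, $\Om\setminus\MAX(u)$ has exactly two components, $N_{\rm o}$ adjacent to $\Sigma_{\rm o}$ and $N_{\rm i}$ adjacent to $\Sigma_{\rm i}$. Proposition \ref{prop:mp} applies to both. Each of them equals $\{0<U<u_{\max}\}$ for the corresponding function $U$, so it is a spherical shell on which $u$ is radial. The inner sphere of $N_{\rm o}$ and the outer sphere of $N_{\rm i}$ bound two nested balls. The difference of these balls lies in the null set $Z$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $|\nabla u|$ is constant on $\Sigma_{\rm i}$ and $\MAX(u)$ is infinite, we apply part i.\ of Theorem \ref{thm:ext}. Suppose now that $|\nabla u|$ is constant on $\Sigma_{\rm o}$ and that $Z$ is infinite. Theorem \ref{thm:structure} gives a Jordan curve $\Gamma\subset Z$ on which $u$ is constant. By Lemma \ref{lem:trunc} it surrounds $\Sigma_{\rm i}$. The part $N$ of $\Om$ outside $\Gamma$ is therefore an outer subdomain. By Proposition \ref{prop:mp}, $\Sigma_{\rm o}$ is a circle and $u$ is radial near it. Lemma \ref{lem:cont} concludes the proof.
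\end{proof}

%------------------------------------------------------------------
\section{Non-symmetric solutions}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We treat $\Sigma_{\rm o}$; for $\Sigma_{\rm i}$ one exchanges the roles of the two boundary components. To avoid linearising at the critical set, we first solve a free boundary problem in a collar, and then use a fixed point argument. Fix a model solution \eqref{model}, a radius $\rho\in(R,r_o)$ and $\alpha\in(0,1)$. Let $\mathcal X^j$ be the space of $2\pi/k$-periodic $C^{j,\alpha}$ functions of the angle $\theta$, and let $\mathcal X^j_0$ be the subspace of functions with zero mean.

\smallskip
\textbf{Step 1: the collar.}
For small $g\in\mathcal X^2$ and $h\in\mathcal X^2_0$, let $z$ solve $\Delta_pz=-2$ in $\{\rho<r<r_o+h(\theta)\}$, with $z=v(\rho)+g$ on $\{r=\rho\}$ and $z=0$ on the outer curve. Since $v'<0$ on $[\rho,r_o]$, the implicit function theorem shows that $z$, pulled back to the fixed collar, depends smoothly on $(g,h)$ in $C^{2,\alpha}$. Let $\mathcal N(g,h)\in\mathcal X^1_0$ be the trace of $|\nabla z|$ on the outer curve, minus its mean.

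Let $\zeta$ solve the equation linearised at $v$, with $\zeta=g$ on $\{r=\rho\}$ and $\zeta=h$ on $\{r=r_o\}$, and write $\pa_r\zeta(r_o,\cdot)=Bg+\Lambda h$. Then
\[
D\mathcal N(0,0)[g,h]=-\Pi\big(Bg+|v'(r_o)|\Lambda h+v''(r_o)h\big),
\]
where $\Pi$ removes the mean. The operators $B$ and $\Lambda$ are Fourier multipliers which do not depend on $k$. By Schauder theory, $B$ is bounded from $C^0$ to $C^2$, so its symbol satisfies $|B_j|\le Cj^{-2}$ for $j\neq0$. The Dirichlet-to-Neumann operator $\Lambda$ is nonnegative, and $\Lambda+1:C^{2,\alpha}\to C^{1,\alpha}$ is an isomorphism. Hence $\Lambda_j\to\infty$ as $|j|\to\infty$.

For large $k$ we thus have $|v'(r_o)|\Lambda_j+v''(r_o)\ge1$ whenever $|j|\ge k$. So $D_h\mathcal N(0,0):\mathcal X_0^2\to\mathcal X^1_0$ is injective and Fredholm of index zero. By the implicit function theorem there is a $C^1$ map $g\mapsto h(g)$ with $h(0)=0$ and $\mathcal N(g,h(g))=0$. Since
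\[
\|Dh(0)g\|_\infty\le\sum_{|j|\ge k}|B_j|\,\|g\|_\infty ,
\]
we have $\|h(g)\|_\infty\le C_1k^{-1}\|g\|_{2,\alpha}$ for small $g$, with $C_1$ independent of $k$.

\smallskip
\textbf{Step 2: the fixed point.}
For small $\e>0$, let $u_g$ solve \eqref{pb} in the $C^{2,\alpha}$ domain
\[
\Om_g=\{r_i+\e\cos k\theta<r<r_o+h(g)(\theta)\}.
\]
By comparison, $|u_g-v|\le C(\e+\|h(g)\|_\infty)$. Near $\{r=\rho\}$, the interior H\"older estimate for the gradient and interpolation show that $\nabla u_g$ is close to $\nabla v\ne0$. There $u_g-v$ solves a linear uniformly elliptic equation with uniformly smooth coefficients. So $\mathcal G(g)=(u_g-v)(\rho,\cdot)$ satisfies
\[
\|\mathcal G(g)\|_{2,\alpha}+\|\mathcal G(g)\|_{C^3}\le C_2\big(\e+\|h(g)\|_\infty\big),
\]
with $C_2$ independent of $k$.

Take $k\ge2C_1C_2$, and then $\e$ small. The map $\mathcal G$ sends the closed ball of radius $2C_2\e$ in $\mathcal X^2$ into a relatively compact subset of that ball. It is continuous, because $u_g$ depends continuously on $g$ in the uniform norm, by comparison and the global gradient bound of \cite{Lieberman}. Schauder's theorem gives a fixed point $g$. By uniqueness, $u_g=z$ in the collar, so $|\nabla u_g|$ is constant on the outer curve. This curve is then smooth by \cite{KN}. The inner curve is not a circle. Finally, $u_g$ is invariant under the rotation by $2\pi/k$, so it has at least $k$ maximum points.
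\end{proof}

%------------------------------------------------------------------
\end{document}
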